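\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}

\title[Harmonic measure of radial slits]{Equally spaced radial slits maximize harmonic measure locally, and globally for slit sets of small capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\omega$ be the harmonic measure, at the center of the unit disk, of $n$
rotated copies of a compact set $K\subset(0,1]$. The Gonchar--Baernstein
conjecture asserts that equally spaced copies maximize $\omega$. Baernstein
proved it for $n\le3$, and Dubinin and Solynin proved it for intervals. We prove
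it for every $n$ and every $K\subset[r_0,1]$ whose logarithmic capacity is below
a constant depending only on $n$ and $r_0$. For every $n$ and every $K$, we prove
Baernstein's stronger conjecture on convex integral means, simultaneously on all
circles, for all configurations near the equally spaced one. The conjecture for
large $K$ and strongly unequal spacing remains open.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mathbb D$ be the unit disk and let $K\subset(0,1]$ be a compact set of
positive logarithmic capacity. For $n\ge2$ and angles
$\theta_1\le\cdots\le\theta_n\le\theta_{n+1}=\theta_1+2\pi$, put
\[
 E_\theta=\bigcup_{j=1}^n e^{i\theta_j}K,\qquad
 \e_j=\frac{n(\theta_{j+1}-\theta_j)}{2\pi}-1,\qquad
 |\e|^2=\sum_{j=1}^n\e_j^2 .
\]
Let $U$ be the harmonic measure of the unit circle in $\mathbb D\setminus E_\theta$,
extended by zero to the slits. Then $\omega=1-U(0)$ is the harmonic measure of the
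slits at the origin. The configuration is \emph{regular} if $\e=0$. For
$\theta_j=2\pi j/n$ we write $u$ and $\omega^*$ in place of $U$ and $\omega$.
We study the inequality
\begin{equation}\label{weak}
 \omega\le\omega^*
\end{equation}
and its strengthening
\begin{equation}\label{strong}
 \int_0^{2\pi}\Phi\bigl(u(re^{i\vartheta})\bigr)\,d\vartheta
 \le\int_0^{2\pi}\Phi\bigl(U(re^{i\vartheta})\bigr)\,d\vartheta
\end{equation}
for $0<r<1$ and increasing convex functions $\Phi:\mathbb R\to\mathbb R$.
The choice $\Phi(t)=t$, $r<\min K$ gives \eqref{weak}.

\begin{theorem}\label{thm:local}
Let $n\ge2$ and $K\subset[r_0,1]$, where $0<r_0<1$.
\begin{enumerate}
\item There are $\delta_0=\delta_0(n,r_0)>0$ and $c_K=c(n,K)>0$ such that
\[
 |\e|\le\delta_0\quad\Longrightarrow\quad\omega^*-\omega\ge c_K|\e|^2 .
\]
\item There is $\delta=\delta(n,K)>0$ such that, for $|\e|\le\delta$, inequality
\eqref{strong} holds for all $0<r<1$ and all increasing convex $\Phi$.
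\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:small}
For $n\ge2$ and $0<r_0<1$ there is $\eta=\eta(n,r_0)>0$ with the following property.
If $K\subset[r_0,1]$ and $\omega^*\le\eta$, then $\omega<\omega^*$ for every
nonregular configuration.
\end{theorem}

\begin{corollary}\label{cor:cap}
There is $\kappa=\kappa(n,r_0)>0$ such that the regular configuration uniquely
maximizes $\omega$, up to rotation, whenever $K\subset[r_0,1]$ and
$0<\capa K\le\kappa$. In particular, this holds for every $K$ of positive capacity
in an interval $[r_n,1]$, where $r_n<1$ depends only on $n$.
\end{corollary}

Gonchar asked whether \eqref{weak} holds for $K=[r_0,1]$; see
\cite[Problem~7.45]{HL}. Dubinin \cite{Du} introduced dissymmetrization and answered
this question affirmatively. Baernstein \cite{Ba87} proved \eqref{strong} for
arbitrary $K$ when $n\le3$ and conjectured it for all $n$. Solynin \cite{So} proved
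\eqref{weak} for every $n$ and every interval $K=[r_1,r_2]$ by combining
dissymmetrization with an extremal partition problem. Betsakos \cite{Be} surveyed
these and related problems for harmonic measure.

Baernstein and Vinson \cite{BV} proved local extremality of the hexagonal
configuration for problems related to the Bloch and Landau constants. Cohn and Kumar
\cite{CK}, extending the linear programming method of Yudin \cite{Yu}, proved that
regular polygons minimize all pair energies on the circle that are completely
monotonic in the squared distance.

Our results impose no condition on the number of components of $K$ or on its
regularity. They do not prove the full conjecture: \eqref{weak} is left open when
both $\omega^*>\eta$ and $|\e|>\delta_0$, and \eqref{strong} is left open when
$|\e|>\delta$.

Section~\ref{sec:identity} compares $U$ with $u$ sector by sector, through integrals
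over arcs as in Baernstein's star-function method \cite{Ba74,Ba87}. In logarithmic
coordinates $(x,y)$ with slits at $x=\alpha_j$, the comparison depends only on
\[
 \Lambda(y)=\sum_{j=1}^n\int_{\alpha_j+1/2}^{\alpha_{j+1}-1/2}U(x,y)\,dx .
\]
The linear terms in $\Lambda$ vanish because $\sum_j\e_j=0$.
Section~\ref{sec:variation} shows that the quadratic term is positive at every
height $y$. Section~\ref{sec:means} deduces Theorem~\ref{thm:local}.
Section~\ref{sec:small} treats the remaining configurations for small $\omega^*$ by
a trigonometric minorant of the Green kernel. The kernel bounds are proved in
Appendix~\ref{app}.

\section{Green potentials and the sector identity}\label{sec:identity}

We write the harmonic measures as Green potentials on a half-cylinder. Balayage
then expresses the difference of their sector integrals in terms of $\Lambda$.

\subsection{The half-cylinder}
Put $z=\exp(2\pi i(x+iy)/n)$ with $x\in\mathbb R/n\mathbb Z$ and $y>0$. The origin
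corresponds to $y=\infty$. The slits become $\{\alpha_j\}\times S$, where
\[
 \alpha_j=\frac{n\theta_j}{2\pi},\qquad \alpha_{j+1}-\alpha_j=1+\e_j,\qquad
 S\subset(0,Y],\qquad Y=\max\Bigl\{1,\frac n{2\pi}\log\frac1{r_0}\Bigr\}.
\]
We set $\alpha_{j+n}=\alpha_j+n$. Unless stated otherwise, the positive constants
$c,C$ and the implied constants depend only on $n$ and $r_0$. A subscript records
any further dependence.

The Dirichlet Green function of $-\Delta$ on the half-cylinder of period $p$ is
\begin{equation}\label{green}
 G_p(x;y,t)=\frac1{4\pi}\log
 \frac{\cosh(2\pi(y+t)/p)-\cos(2\pi x/p)}{\cosh(2\pi(y-t)/p)-\cos(2\pi x/p)} .
\end{equation}
It satisfies
\begin{equation}\label{green-sums}
 G_1(x;y,t)=\sum_{j=0}^{n-1}G_n(x-j;y,t),\qquad
 \int_0^pG_p(x;y,t)\,dx=\min(y,t).
\end{equation}
We write $G_p\sigma$ for the potential of a measure $\sigma$, and
$\delta_b\otimes\lambda$ for the copy on the line $x=b$ of a measure $\lambda$ on
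$(0,\infty)$.

We use the following classical facts \cite[Chapters~4--6]{AG}. Here ``q.e.'' means
outside a polar set. Let $\sigma\ge0$ have bounded potential and let $E$ be a union
of slits. Then $\sigma$ does not charge polar sets. Its balayage $\widehat\sigma$ is
carried by $E$, and $G_p\widehat\sigma$ is the least nonnegative superharmonic
function that is at least $G_p\sigma$ q.e.\ on $E$. The two potentials agree q.e.\
on $E$, and $\widehat\sigma=\sigma$ if $\sigma$ is carried by $E$. If
$\operatorname{supp}\sigma$ misses $E$, then $G_p(\sigma-\widehat\sigma)$ is the
Green potential of $\sigma$ in the slit domain and has limit zero q.e.\ on $E$.
Finally, a bounded harmonic function with boundary limit zero q.e.\ vanishes.
We extend balayage linearly to signed measures. By \eqref{green-sums},
\begin{equation}\label{balayage}
 |G_p(\sigma-\widehat\sigma)|\le G_p|\sigma|,\qquad
 \int t\,d|\widehat\sigma|\le\int t\,d|\sigma| .
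\end{equation}

For distinct rays, after a change on a polar set, the Riesz decomposition gives
\begin{equation}\label{riesz}
 \begin{aligned}
 U&=1-\sum_{j=1}^nG_n(\delta_{\alpha_j}\otimes\mu_j),&
 \omega&=\frac1n\sum_{j=1}^n\int_St\,d\mu_j,\\
 u&=1-G_1(\delta_0\otimes\mu),&
 m:=\omega^*&=\int_St\,d\mu>0,
 \end{aligned}
\end{equation}
with positive measures $\mu_j,\mu$ on $S$. The function $u(\cdot,y)$ is even,
has period one, and increases strictly on $(0,1/2)$.

For $0\le s<1/2$ and $y>0$, let $\sigma_{s,y}$ be length measure on
$[s,1-s]\times\{y\}$ in the half-cylinder of period one. Let
$\delta_0\otimes\nu_{s,y}$ be its balayage onto $\{0\}\times S$, and put
$\nu=\nu_{0,Y}$. By \eqref{green-sums}, and then by integration against $\mu$,
\begin{equation}\label{nu}
 \int_SG_1(0;y,t)\,d\nu(y)=t\quad\text{q.e.\ on }S,\qquad
 \nu(S)=m,\qquad m':=\int_Sy\,d\nu>0 .
\end{equation}

\subsection{Sector integrals}
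All integrals in $x$ are oriented. Put
\[
 D(s,y)=\sum_{j=1}^n\int_{\alpha_j+s}^{\alpha_{j+1}-s}U(x,y)\,dx
 -n\int_s^{1-s}u(x,y)\,dx .
\]
Thus $D(1/2,y)=\Lambda(y)$ and $D(0,Y)=n(\omega^*-\omega)$.

\begin{lemma}[Sector identity]\label{lem:identity}
Assume $\min_j\e_j>-1/2$. Let $H$ be the bounded harmonic function in
$(0,1/2)\times(0,\infty)$ equal to $\Lambda(y)$ for $x=1/2$ and to zero on the other
two sides. Then
\begin{equation}\label{identity}
 D(s,y)=H(s,y)+\frac12\int_SH_x(0,t)\,d\nu_{s,y}(t)\qquad(0\le s<1/2,\ y>0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{(1) The averaged function.}
The intervals defining $\Lambda$ stay away from the slits. Near them $U-1$ extends
harmonically across $y=0$, and $U$ is harmonic at $z=0$. Hence $\Lambda$ is smooth
on $[0,\infty)$, its derivatives decay exponentially, and
$\Lambda(0)=\sum_j\e_j=0$. Put
\[
 v(x,y)=\frac1{2n}\sum_{j=1}^n\bigl[U(\alpha_j+x,y)+U(\alpha_j-x,y)\bigr]
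 \qquad(|x|\le1/2),
\]
and extend $v$ with period one. Since $U_{xx}=-U_{yy}$ between the slits,
\[
 2n\,v_x(\tfrac12-,y)
 =\sum_j\bigl[U_x(\alpha_j+\tfrac12,y)-U_x(\alpha_{j+1}-\tfrac12,y)\bigr]
 =\Lambda''(y).
\]
With $\bar\mu=n^{-1}\sum_j\mu_j$ this gives
$\Delta v=\delta_0\otimes\bar\mu-n^{-1}\delta_{1/2}\otimes\Lambda''dt$. Therefore
\begin{equation}\label{v-minus-u}
 v-u=G_1\bigl(\delta_0\otimes(\mu-\bar\mu)\bigr)+\frac\Psi n,\qquad
 \Psi=G_1(\delta_{1/2}\otimes\Lambda''dt).
\end{equation}
Indeed, the difference of the two sides is bounded and harmonic, with limit zero on
$y=0$ except possibly at $x=0$.

The function $\Psi$ is bounded, continuous and even in $x$. It is harmonic for
$|x|<1/2$ and vanishes for $y=0$. Thus $-2\int_0^x\Psi(\xi,y)\,d\xi$ is bounded and
harmonic there. By \eqref{green-sums}, its value at $x=1/2$ is
$-\int_0^\infty\min(y,t)\Lambda''(t)\,dt=\Lambda(y)$. It therefore equals $H$, and
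$\Psi=-H_x/2$.

\emph{(2) Reciprocity.}
Put $\lambda=\sigma_{s,y}-\delta_0\otimes\nu_{s,y}$. Both $v-u$ and $G_1\lambda$
vanish q.e.\ on $\{0\}\times S$. Integrate \eqref{v-minus-u} against $\lambda$. By
symmetry of $G_1$, the first term on the right contributes zero. Hence
\[
 n\int(v-u)\,d\sigma_{s,y}=\int\Psi\,d\lambda
 =H(s,y)-\Lambda(y)+\frac12\int_SH_x(0,t)\,d\nu_{s,y}(t).
\]
The left side equals $D(s,y)-\Lambda(y)$.
\end{proof}

\section{The first variation on the bisectors}\label{sec:variation}

We show that the first variation of $U$ is positively correlated with $\e$ at every
height. A remainder estimate then gives a lower bound for $H$.

By \eqref{green} and \eqref{riesz}, the function $a(y)=-u_{xx}(1/2,y)$ is
\[
 a(y)=2\pi\int_S\frac{\sinh(2\pi y)\sinh(2\pi t)}
 {[1+\cosh2\pi(y-t)][1+\cosh2\pi(y+t)]}\,d\mu(t).
\]
Since $S\subset(0,Y]$,
\begin{equation}\label{a-bounds}
 cm\min(y,1)e^{-2\pi y}\le a(y)\le Cm\min(y,1)e^{-2\pi y}.
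\end{equation}
In the regular slit domain, define
\begin{equation}\label{w-def}
 w=G_n(\sigma-\widehat\sigma),\qquad
 \sigma=\sum_{j=1}^n\e_j\,\delta_{j+1/2}\otimes a(t)\,dt .
\end{equation}
Translation invariance and $\sum_j\e_j=0$ give
\begin{equation}\label{w-sum}
 \sum_{j=1}^nw(x+j,y)=0 .
\end{equation}

\subsection{Positivity in each rotation class}

\begin{lemma}\label{lem:positive}
The sum $P(y)=\sum_j\e_jw(j+1/2,y)$ is nonnegative for all $y>0$. For $L\ge1$,
\[
 P(y)\ge c_Lm|\e|^2\sin\frac{\pi y}{2L}\qquad(0<y<2L).
\]
\end{lemma}

\begin{proof}
\emph{(1) Fourier decomposition.}
For $q=2\pi l/n$, $1\le l<n$, define $w_q$ by \eqref{w-def} with $e^{iqj}$ in place
of $\e_j$. The symmetries of the regular slit domain give
\[
 w_q(x+1,y)=e^{iq}w_q(x,y),\qquad w_q(1-x,y)=\overline{w_q(x,y)} .
\]
Hence $W_q(y)=w_q(1/2,y)$ is real. It is continuous and tends to zero as $y\to0$,
by \eqref{balayage}, \eqref{a-bounds} and \eqref{A2}. As $y\to\infty$, the potential
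$w_q$ has a limit independent of $x$. This limit is zero because $e^{iq}\ne1$.
Writing $\e_j=\sum_q\widehat\e_qe^{iqj}$, we have
\[
 P=n\sum_q|\widehat\e_q|^2W_q,\qquad |\e|^2=n\sum_q|\widehat\e_q|^2 .
\]
It suffices to bound each $W_q$ from below.

\emph{(2) The sign of $W_q$.}
Put $R=\operatorname{Re}w_q$. This function is even about $x=1/2$, and $-\Delta R$
has density $a$ on that line. Thus
\begin{equation}\label{R-flux}
 R_x(\tfrac12-,y)=a(y)/2>0 .
\end{equation}
In the cell $|x|<1/2$ it has the values $W_q$ at $x=1/2$ and $W_q\cos q$ at
$x=-1/2$, and it vanishes on the slit and for $y=0$. Let $R^+$ and $R^-$ be the
bounded solutions in the slit cell with the same data, except that the values at
$x=-1/2$ are $W_q$ and $-W_q$, respectively. Then
\begin{equation}\label{convex-combination}
 R=\cos^2(q/2)\,R^++\sin^2(q/2)\,R^- .
\end{equation}
The odd function $R^-$ solves the Dirichlet problem in $0<x<1/2$ with data $W_q$ at
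$x=1/2$ and zero elsewhere. Put $M=\inf W_q\le0$. The maximum principle, applied to
$R^+$ in the slit cell and to $R^-$ in its right half, gives $R^\pm\ge M$ for
$0<x<1/2$. By \eqref{convex-combination}, $R\ge M$ there.

If $M<0$, then $W_q(y_*)=M$ for some $y_*\in(0,\infty)$. This forces
$R_x(\frac12-,y_*)\le0$, contrary to \eqref{R-flux}. Hence $W_q\ge0$, and $R\ge0$
for $0<x<1$.

\emph{(3) A barrier.}
On $(0,1)\times(0,2L)$ take
\[
 B(x,y)=c_Lm\sinh\frac{\pi\min(x,1-x)}{2L}\,\sin\frac{\pi y}{2L}.
\]
By \eqref{a-bounds}, we may choose $c_L$ so that $B_x(\frac12-,y)\le a(y)/2$. Then
$R-B$ is superharmonic, with nonnegative lower boundary limits. Thus
$W_q(y)\ge B(1/2,y)$.
\end{proof}

\subsection{The remainder}
Assume $|\e|\le1/(6n)$ and let $b_j=(\alpha_j+\alpha_{j+1})/2$. As in
dissymmetrization \cite{Du}, we move pieces of the regular solution rigidly. Put
\[
 \widetilde u(x,y)=u(x-\alpha_j,y)\qquad(b_{j-1}\le x\le b_j).
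\]
Choose a smooth increasing map $\varphi$ with $\varphi(x+n)=\varphi(x)+n$,
$|\varphi'-1|+|\varphi''|\le C|\e|$, and
\[
 \varphi(\alpha_j+\xi)=j+\xi,\qquad\varphi(b_j+\xi)=j+\tfrac12+\xi
 \qquad(|\xi|\le1/6).
\]
Put $\widetilde w(x,y)=w(\varphi(x),y)$.

\begin{lemma}\label{lem:remainder}
Off the slits,
\begin{equation}\label{expansion}
 |U-\widetilde u-\widetilde w|\le Cm|\e|^2\min(y,1).
\end{equation}
For $|\xi|\le n|\e|$,
\begin{equation}\label{bisector}
 U(b_j+\xi,y)=u(\tfrac12,y)+w(j+\tfrac12,y)+O\bigl(m|\e|^2\min(y,1)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho(y)=\min(y,1)e^{-\pi y/n}$. By \eqref{balayage} and \eqref{a-bounds}, the
measure in \eqref{w-def} satisfies $\int t\,d|\widehat\sigma|\le Cm|\e|$.
The kernel bounds \eqref{A1} and \eqref{A3} give
\begin{equation}\label{derivatives}
 \begin{aligned}
 |\partial_x^ku|&\le Cm\rho(y)
   &&(\operatorname{dist}(x,\mathbb Z)\ge\tfrac18,\ 1\le k\le3),\\
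 |w_x|+|w_{xx}|&\le Cm|\e|\rho(y)
   &&(\operatorname{dist}(x,\tfrac12\mathbb Z)\ge\tfrac18),\\
 |w_x|&\le Cm|\e|\min(y,1)
   &&(\operatorname{dist}(x,\mathbb Z)\ge\tfrac18,\ x\notin\tfrac12+\mathbb Z).
 \end{aligned}
\end{equation}
Since $u$ is even, $\widetilde u$ is continuous across $x=b_j$. Off the slits,
$-\Delta\widetilde u$ is carried by these lines, with densities
\[
 2u_x\bigl(\tfrac12+\tfrac12\e_j,y\bigr)=-\e_ja(y)+O(m|\e|^2\rho(y)).
\]
On the same lines, $-\Delta\widetilde w$ has densities $\e_ja(y)$. Elsewhere off the
slits,
\[
 \Delta\widetilde w=(\varphi'^2-1)w_{xx}+\varphi''w_x=O(m|\e|^2\rho(y)),
\]
because $\varphi$ is a translation wherever
$\operatorname{dist}(\varphi(x),\frac12\mathbb Z)<1/6$.

Thus $U-\widetilde u-\widetilde w$ is bounded, has boundary limit zero q.e., and its
Laplacian off the slits is bounded in modulus by the measure
\[
 Cm|\e|^2\Bigl(dx+\sum_j\delta_{b_j}\Bigr)\otimes\rho(y)\,dy .
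\]
It equals the Green potential of its negative Laplacian in the slit domain. Now
\eqref{balayage} and \eqref{A2} give \eqref{expansion}.

For $|\xi|\le n|\e|\le1/6$ we have
$\widetilde u(b_j+\xi,y)=u(\frac12+\frac12\e_j-|\xi|,y)$ and
$\widetilde w(b_j+\xi,y)=w(j+\frac12+\xi,y)$. Use $u_x(1/2,y)=0$ and
\eqref{derivatives} to obtain \eqref{bisector}.
\end{proof}

\begin{proposition}\label{prop:sector}
For $L\ge Y$ there are $c_L,\delta_L>0$ such that $|\e|\le\delta_L$ implies
\[
 D(s,y)\ge c_Lm|\e|^2\Bigl(sy+\frac12\int_St\,d\nu_{s,y}(t)\Bigr)
 \qquad(0\le s<1/2,\ 0<y\le L).
\]
\end{proposition}

\begin{proof}
The $j$th interval in $\Lambda$ has center $b_j$ and oriented length $\e_j$.
Integrate \eqref{bisector} over it and sum over $j$. The terms $\e_ju(1/2,y)$ cancel,
so
\[
 \Lambda(y)\ge P(y)-Cm|\e|^3y\qquad(y>0).
\]
The harmonic function $H_1=H+2Cm|\e|^3xy$ is bounded below on the half-strip. By
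Lemma~\ref{lem:positive} its boundary values are nonnegative, so $H_1\ge0$.
The same lemma and the maximum principle on $(0,1/2)\times(0,2L)$ give
\[
 H_1(x,y)\ge c_Lm|\e|^2\sinh\frac{\pi x}{2L}\,\sin\frac{\pi y}{2L}.
\]
For $\delta_L$ small and a smaller $c_L$, it follows that
\[
 H(x,y)\ge c_Lm|\e|^2xy,\qquad H_x(0,y)\ge c_Lm|\e|^2y\qquad(0<y\le L).
\]
Substitute in \eqref{identity}, using $S\subset(0,L]$.
\end{proof}

\section{Integral means near the regular configuration}\label{sec:means}

The sector inequality controls all but the highest superlevel sets of $u$ at bounded
heights. The first variation controls the highest ones. Near the origin, the gain in
the mean gives a pointwise comparison.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Proposition~\ref{prop:sector} with $s=0$ and $y=L=Y$ gives
\begin{equation}\label{gain}
 \omega^*-\omega\ge c\,mm'|\e|^2\qquad(|\e|\le\delta_0:=\delta_Y).
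\end{equation}
This proves (1). In the proof of (2), constants may depend on $K$. Rotate so that
the displacements $d_j=\alpha_j-j$ have sum zero. Then $d_j=O(|\e|)$ and
$\varphi(x)=x+O(|\e|)$.

\smallskip\noindent\emph{Step 1. Large heights.}
On the line $y=y_1:=Y+1$, the function $u$ is smooth. The function $w$ has Lipschitz
constant $O(|\e|)$ there, by \eqref{A3} for $G_n\sigma$ and the interior gradient
estimate for $G_n\widehat\sigma$. For $|x-j|\le1/2$, \eqref{expansion} therefore
gives
\[
 U(x,y_1)=u(x,y_1)-d_ju_x(x,y_1)+w(x,y_1)+O(|\e|^2).
\]
This includes the points outside $[b_{j-1},b_j]$, since $u_x=O(|\e|)$ at those
points. Put $\overline U(x,y)=n^{-1}\sum_jU(x+j,y)$. By $\sum_jd_j=0$ and
\eqref{w-sum},
\[
 \overline U(x,y_1)-u(x,y_1)=O(|\e|^2).
\]
The function $\overline U-u$ is bounded and harmonic for $y>Y$, has period one, and
tends to $\omega^*-\omega$ at infinity. Its Fourier series and \eqref{gain} give
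\[
 \overline U-u\ge|\e|^2\bigl(c-Ce^{-2\pi(y-y_1)}\bigr)\qquad(y\ge y_1+1).
\]
Fix $L\ge y_1+1$, independent of $\e$, so that the right side is nonnegative for
$y\ge L$. Convexity and monotonicity of $\Phi$ yield
\[
 \int_0^n\Phi(U)\,dx\ge\int_0^n\Phi(\overline U)\,dx\ge\int_0^n\Phi(u)\,dx
 \qquad(y\ge L).
\]

\smallskip\noindent\emph{Step 2. Reduction to superlevel sets.}
Let $0<y\le L$. On $[0,1]$, the function $\Phi$ is a constant plus a positive mixture
of the functions $(t-\lambda)_+$. It suffices to treat these functions for
$\lambda<u(1/2,y)$. Up to a null set, $\{u(\cdot,y)>\lambda\}$ is
$\bigcup_j[j+s,j+1-s]$ for some $0\le s<1/2$. We construct a set
$J\subset\mathbb R/n\mathbb Z$ with
\begin{equation}\label{test-set}
 |J|=n(1-2s),\qquad\int_JU(x,y)\,dx\ge n\int_s^{1-s}u(x,y)\,dx .
\end{equation}
Then $\int(U-\lambda)_+\ge\int_J(U-\lambda)\ge\int(u-\lambda)_+$, as required.

If $2s\le1+\min_j\e_j$, take $J=\bigcup_j[\alpha_j+s,\alpha_{j+1}-s]$. For
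$|\e|\le\delta_L$, Proposition~\ref{prop:sector} gives $D(s,y)\ge0$, which is
\eqref{test-set}.

\smallskip\noindent\emph{Step 3. The highest levels.}
If $2s>1+\min_j\e_j$, then $n(1-2s)\le n|\e|$. Lemma~\ref{lem:positive} and
Cauchy--Schwarz give
\[
 \Bigl(\sum_jw(j+\tfrac12,y)^2\Bigr)^{1/2}\ge c|\e|y .
\]
By \eqref{w-sum}, some index $j$ satisfies $w(j+1/2,y)\ge c|\e|y/(2n)$. Let $J$ be
the interval of length $n(1-2s)$ centered at $b_j$. On $J$, \eqref{bisector} gives
\[
 U\ge u(\tfrac12,y)+\Bigl(\frac c{2n}-C|\e|\Bigr)|\e|y\ge\max_xu(x,y)
\]
once $|\e|\le c/(2nC)$. This proves \eqref{test-set}. None of the restrictions on
$|\e|$ depends on $y$ or $\Phi$.
\end{proof}

\section{Slit sets of small harmonic measure}\label{sec:small}

For small $\omega^*$, the slits of a competitor with $\omega\ge\omega^*$ carry
nearly equal measures. A pair energy inequality then excludes all competitors outside
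the neighborhood in Theorem~\ref{thm:local}(1).

For $\tau\ge0$ put
\[
 k_\tau(\vartheta)=\frac1{\cosh\tau-\cos\vartheta},\qquad
 F(\vartheta)=\frac{1-\cos n\vartheta}{1-\cos\vartheta}
 =n+2\sum_{l=1}^{n-1}(n-l)\cos l\vartheta .
\]
By \eqref{green},
\begin{equation}\label{green-integral}
 G_n(x;y,t)=\frac1{4\pi}\int_{2\pi|y-t|/n}^{2\pi(y+t)/n}
 k_\tau(2\pi x/n)\sinh\tau\,d\tau .
\end{equation}
The next lemma is an explicit case of the linear programming bound of Yudin and of
Cohn and Kumar \cite{Yu,CK}.

\begin{lemma}\label{lem:minorant}
Let $\tau_0=4\pi Y/n$. There are $\beta>0$ and uniformly bounded functions
$h_\tau\le k_\tau$, $0\le\tau\le\tau_0$, such that every configuration satisfies
\[
 \sum_{j\ne k}h_\tau(\theta_j-\theta_k)
 \ge n\sum_{l=1}^{n-1}k_\tau(2\pi l/n)+\beta\sum_{j\ne k}F(\theta_j-\theta_k).
\]
\end{lemma}

\begin{proof}
Put
\[
 \begin{aligned}
 f_\tau(\vartheta)=k_\tau(\vartheta)\Bigl(1-\frac{F(\vartheta)}{F(i\tau)}\Bigr)
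 &=\frac2{F(i\tau)}\sum_{l=1}^{n-1}(n-l)
   \frac{\cosh l\tau-\cos l\vartheta}{\cosh\tau-\cos\vartheta}\\
 &=\frac2{F(i\tau)}\sum_{l=1}^{n-1}(n-l)e^{(l-1)\tau}
   \Bigl|\sum_{p=0}^{l-1}e^{p(i\vartheta-\tau)}\Bigr|^2 .
 \end{aligned}
\]
This is a trigonometric polynomial of degree less than $n$ with nonnegative Fourier
coefficients. It equals $k_\tau$ at $2\pi l/n$ for $1\le l<n$. Hence
\[
 \sum_{j\ne k}f_\tau(\theta_j-\theta_k)\ge n^2\widehat f_\tau(0)-nf_\tau(0)
 =n\sum_{l=1}^{n-1}k_\tau(2\pi l/n).
\]
Also $k_\tau-f_\tau=k_\tau F/F(i\tau)\ge\beta F$ for
$\beta^{-1}=(1+\cosh\tau_0)F(i\tau_0)$. Take $h_\tau=f_\tau+\beta F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose that a nonregular configuration has $\omega\ge\omega^*=m$. By \eqref{gain},
$|\e|\ge\delta_0$. The continuous function $\sum_{j\ne k}F(\theta_j-\theta_k)$ is
nonnegative and vanishes only at regular configurations. By compactness,
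\begin{equation}\label{fejer-gap}
 \sum_{j\ne k}F(\theta_j-\theta_k)\ge c .
\end{equation}

\smallskip\noindent\emph{Step 1. Comparison with one slit.}
Let $G_n(\delta_0\otimes\mu^0)$ be the harmonic measure of the single slit
$\{0\}\times S$, and put $m_0=\int t\,d\mu^0$. For distinct rays, sweep the measure
$\sum_j\delta_{\alpha_j}\otimes\mu_j$ onto the $k$th slit. Its potential equals one
q.e.\ there, so the result is $\delta_{\alpha_k}\otimes\mu^0$. Hence $\mu^0-\mu_k$ is
the balayage of the measures on the other slits. In particular, $\mu_k\le\mu^0$.

In the regular configuration, \eqref{A1} bounds the potential of the other slits by
$Cm$ on $\{0\}\times S$. Therefore
$G_n(\delta_0\otimes(\mu^0-\mu))\le Cm\,G_n(\delta_0\otimes\mu^0)$. Letting
$y\to\infty$ gives
\begin{equation}\label{one-slit}
 0\le m_0-m\le Cmm_0 .
\end{equation}
If two rays coincide, subadditivity gives $\omega\le(n-1)m_0/n$. For small $m$ this
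is less than $m$, by \eqref{one-slit}. Thus the rays are distinct, and
\eqref{riesz} yields
\begin{equation}\label{near-equal}
 \sum_k\int_St\,d(\mu^0-\mu_k)=n(m_0-\omega)\le n(m_0-m)\le Cmm_0 .
\end{equation}

\smallskip\noindent\emph{Step 2. An identity for $\omega^*-\omega$.}
Integrate $U(\alpha_j,y)=0$ against $\nu$ and sum over $j$. By \eqref{nu},
\[
 \sum_{j,k}\iint G_n(\alpha_j-\alpha_k;y,t)\,d\nu(y)\,d\mu_k(t)=n\omega^*.
\]
Equations \eqref{green-sums}, \eqref{riesz} and \eqref{nu} also give
\[
 \sum_k\iint\sum_{l=0}^{n-1}G_n(l;y,t)\,d\nu(y)\,d\mu_k(t)=n\omega .
\]
The terms containing $G_n(0;y,t)$ are finite and cancel on subtraction. Thus
\begin{equation}\label{pair-identity}
 n(\omega^*-\omega)=\sum_k\iint\Bigl[\sum_{j:\,j\ne k}G_n(\alpha_j-\alpha_k;y,t)
 -\sum_{l=1}^{n-1}G_n(l;y,t)\Bigr]d\nu(y)\,d\mu_k(t).
\end{equation}

\smallskip\noindent\emph{Step 3. The pair energy.}
By \eqref{green-integral} and Lemma~\ref{lem:minorant}, for $y,t\in(0,Y]$ the bracket
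in \eqref{pair-identity} is at least
\[
 Q_k(y,t)=\frac1{4\pi}\int_{2\pi|y-t|/n}^{2\pi(y+t)/n}
 \Bigl[\sum_{j:\,j\ne k}h_\tau(\theta_j-\theta_k)
 -\sum_{l=1}^{n-1}k_\tau(2\pi l/n)\Bigr]\sinh\tau\,d\tau .
\]
The integral of $\sinh\tau$ over this interval is
$2\sinh(2\pi y/n)\sinh(2\pi t/n)$. The same lemma and \eqref{fejer-gap} give
\[
 |Q_k(y,t)|\le Cyt,\qquad\sum_kQ_k(y,t)\ge cyt .
\]
Write $\mu_k=\mu^0-(\mu^0-\mu_k)$ and use \eqref{near-equal}. Then
\[
 n(\omega^*-\omega)\ge\sum_k\iint Q_k\,d\nu\,d\mu_k\ge m'm_0(c-Cm).
\]
For $m\le\eta(n,r_0)$ the right side is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cap}]
The Green function of $\{|z|<2\}$ satisfies, for $\xi,\xi'\in K$,
\[
 g(\xi,\xi')=\log\frac{4-\xi\xi'}{2|\xi-\xi'|}\ge\log\frac1{|\xi-\xi'|},\qquad
 g(0,\xi)\le\log\frac2{r_0}.
\]
Let $\lambda$ be the measure on $K$ whose $g$-potential is the harmonic measure of $K$
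in this disk. Then
$\lambda(K)=\iint g\,d\lambda\,d\lambda\ge\lambda(K)^2\log(1/\capa K)$.
Subadditivity and domain monotonicity give
\[
 \omega^*\le n\int g(0,\xi)\,d\lambda(\xi)\le\frac{n\log(2/r_0)}{\log(1/\capa K)} .
\]
Apply Theorem~\ref{thm:small}. For the last assertion, take $r_0=1/2$ and use
$\capa[r,1]=(1-r)/4$.
\end{proof}

\appendix
\section{Kernel estimates}\label{app}

We prove the bounds for $G_n$ used in Sections~\ref{sec:variation}--\ref{sec:small}.
Recall that $\rho(y)=\min(y,1)e^{-\pi y/n}$.

\begin{lemma}
If $\operatorname{dist}(x,n\mathbb Z)\ge1/8$ and $1\le k\le3$, then
\begin{equation}\label{A1}
 G_n(x;y,t)\le Cyt,\qquad
 |\partial_x^kG_n(x;y,t)|\le C\rho(y)\min(t,1)e^{\pi t/n}.
\end{equation}
Moreover,
\begin{align}
 \int_0^\infty G_n(x;y,t)\rho(t)\,dt&\le C\min(y,1)&&(x\in\mathbb R),\label{A2}\\
 \int_0^\infty|\partial_xG_n(x;y,t)|\min(t,1)\,dt&\le\tfrac12\min(y,1)
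 &&(x\notin n\mathbb Z).\label{A3}
\end{align}
\end{lemma}

\begin{proof}
For $\operatorname{dist}(x,n\mathbb Z)\ge1/8$, the integrand in
\eqref{green-integral} is at most $C\tau$, and its first three $x$-derivatives are
bounded by $C\min(\tau,1)e^{-\tau}$. Integration gives $G_n\le Cyt$ and
\[
 |\partial_x^kG_n|\le C\min(yt,y,t,1)e^{-2\pi|y-t|/n}.
\]
Since $\min(yt,y,t,1)=\min(y,1)\min(t,1)$, this proves \eqref{A1}.

For every $x$, the integrand is at most $\coth(\tau/2)\le1+2/\tau$. Hence
\[
 G_n(x;y,t)\le\frac{\min(y,t)}n+\frac1{2\pi}\log\frac{y+t}{|y-t|}.
\]
The first term contributes $O(\min(y,1))$ to \eqref{A2}. The logarithm has integral
$O(y)$ over $(0,2y)$ and is $O(y/t)$ for $t>2y$. Since $\rho$ is bounded and
$\rho(t)/t$ is integrable, it contributes $O(y)$. It also contributes $O(1)$,
because $\rho(t)\le C/t$ and its integral against $dt/t$ is finite and independent
of $y$. This proves \eqref{A2}.

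For \eqref{A3}, assume $0<x<n/2$ by symmetry and continuity. Then $\partial_xG_n<0$.
Let $f$ be smooth with compact support in $(0,\infty)$ and $0\le f\le\min(t,1)$.
The function $-2\partial_xG_n(\delta_0\otimes f\,dt)$ is bounded and harmonic in
$(0,n/2)\times(0,\infty)$. It equals $f$ for $x=0$ and vanishes on the other two
sides. It is therefore at most the superharmonic function $\min(y,1)$. Let $f$
increase to $\min(t,1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} D.~H. Armitage and S.~J. Gardiner, \emph{Classical Potential Theory},
Springer, London, 2001.

\bibitem{Ba74} A.~Baernstein II, Integral means, univalent functions and circular
symmetrization, \emph{Acta Math.} \textbf{133} (1974), 139--169.

\bibitem{Ba87} A.~Baernstein II, On the harmonic measure of slit domains,
\emph{Complex Variables Theory Appl.} \textbf{9} (1987), 131--142.

\bibitem{BV} A.~Baernstein II and J.~P. Vinson, Local minimality results related to
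the Bloch and Landau constants, in \emph{Quasiconformal Mappings and Analysis},
Springer, New York, 1998, 55--89.

\bibitem{Be} D.~Betsakos, Geometric theorems and problems for harmonic measure,
\emph{Rocky Mountain J. Math.} \textbf{31} (2001), 773--795.

\bibitem{CK} H.~Cohn and A.~Kumar, Universally optimal distribution of points on
spheres, \emph{J. Amer. Math. Soc.} \textbf{20} (2007), 99--148.

\bibitem{Du} V.~N. Dubinin, On the change in harmonic measure under symmetrization,
\emph{Math. USSR-Sb.} \textbf{52} (1985), 267--273.

\bibitem{HL} W.~K. Hayman and E.~F. Lingham, \emph{Research Problems in Function
Theory}, Springer, Cham, 2019; arXiv:1809.07200.

\bibitem{So} A.~Yu. Solynin, Harmonic measure of radial line segments and
symmetrization, \emph{Sb. Math.} \textbf{189} (1998), 1701--1718.

\bibitem{Yu} V.~A. Yudin, The minimum of potential energy of a system of point
charges, \emph{Discrete Math. Appl.} \textbf{3} (1993), 75--81.
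\end{thebibliography}
\end{document}
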